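# A short proof of cyclic sieving for permutoric promotion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant, Madhukara and Thomas proved that permutoric promotion on a path with $n$ vertices has order $d(n-d)$, where $d$ counts cyclic descents, and that it exhibits the cyclic sieving phenomenon. We give a short, self-contained proof. Up to conjugacy, the operator is a product of two commuting maps $X$ and $Y$ with $X^d=Y^{n-d}$. This common power is conjugate to $d!\,(n-d)!$ disjoint copies of rotation of binary words, so fixed points can be counted directly. The same argument determines the orbit structure of every shifted broken promotion operator on a path.

## 1. Introduction

Let $n\ge 2$, and number the vertices of a path $1,\dots,n$ in order. A *labeling* is a bijection $\sigma$ from the vertices to $\mathbb Z/n\mathbb Z$. We record it as the permutation $w=w_1\cdots w_n\in S_n$ with $w_i=\sigma^{-1}(i)$. Positions in $w$ are read modulo $n$, but the entries are ordinary integers.

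The *toggle* $\tau_i$ swaps the labels $i$ and $i+1$ unless they lie on adjacent vertices. That is,

$$\tau_i \text{ swaps } w_i \text{ and } w_{i+1}, \text{ unless } |w_i-w_{i+1}|=1.$$

Products of maps act from right to left. For a bijection $\pi\colon\{1,\dots,n\}\to\mathbb Z/n\mathbb Z$, *permutoric promotion* is

$$\mathrm{TPro}_\pi=\tau_{\pi(n)}\cdots\tau_{\pi(2)}\tau_{\pi(1)}.$$

A *cyclic descent* of $\pi^{-1}$ is an $i\in\mathbb Z/n\mathbb Z$ with $\pi^{-1}(i)>\pi^{-1}(i+1)$, so that $\tau_{i+1}$ acts before $\tau_i$. Let $d$ be the number of cyclic descents and put $e=n-d$. Both $d$ and $e$ are positive. With the usual $q$-integers and $q$-binomial coefficients, define

$$F(q)=n\,(d-1)!\,(e-1)!\;[e]_{q^d}\begin{bmatrix}n-1\\ d-1\end{bmatrix}_q .$$

**Theorem A** (Defant–Madhukara–Thomas [5, Theorem 1.3]). *The map $\mathrm{TPro}_\pi$ has order $de$, and $(S_n,\mathrm{TPro}_\pi,F(q))$ exhibits the cyclic sieving phenomenon. That is, for every integer $k$, the number of fixed points of $\mathrm{TPro}_\pi^k$ is $F\big(\exp(2\pi \mathrm i k/(de))\big)$.*

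### Previous work

Cyclic sieving was introduced by Reiner, Stanton and White [9]. Defant [3] proved the case $d=1$, for all trees, and conjectured the order $d(n-d)$ for paths. To my knowledge, the only previous proof of Theorem A is that of [5]; see also the extended abstract [6]. The later papers [1, 4, 10] treat other variants of toric promotion and other graphs.

The proof in [5] has two parts. The first uses a jeu de taquin description of "broken promotion" to show that all orbit sizes are divisible by $\operatorname{lcm}(d,e)$. The second models the dynamics by sliding stones and colliding coins. It classifies the collisions, proves conservation laws for energies on a poset of collisions, and constructs orbits with prescribed energies by induction and time reversal. That proof also uses Defant's theorem, results on friends-and-strangers graphs, and cyclic sieving for compositions.

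### What is new

We prove Theorem A in full without quoting any other result. The new idea is to write the operator, up to conjugacy, as $XY$, and to recognize the common power $X^d=Y^e$ as a product of the toggles on Young diagrams in a $d\times e$ rectangle, each used once. This product is conjugate to rotation. The observation replaces the whole analysis of stones and coins, and the divisibility by $\operatorname{lcm}(d,e)$ becomes immediate.

The proof occupies Sections 2–5. Section 6 is a by-product: it extends Theorems 1.4 and 1.5 of [5] from two special families of subsets of $\mathbb Z/n\mathbb Z$ to all nonempty proper subsets.

Several ingredients are known, and we reprove what we use.

- Lemma 1 is the classical source-to-sink argument of Pretzel [8], in the toric form of [7]. Its application in Corollary 2 is in [5, §2].
- Up to conjugacy and inversion, $X$ and $Y$ are shifted broken promotions, which are related to $\mathrm{TPro}_\pi$ in [5, §§3, 4, 6.1]. The permutations $u,v$ below are essentially the standardizations of [5, §6.3].
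- Toggles on order ideals are due to Cameron and Fon-der-Flaass [2]. Conjugating a product of them to rotation is the method of Striker and Williams [11].

## 2. Reordering products

We repeatedly use the following fact. Two products of the same factors are equal if every two factors that occur in opposite orders in them commute. To see this, sort one product into the other by adjacent swaps.

Let $\Gamma$ be a finite graph. Attach to each vertex $p$ an element $g_p$ of a group, so that elements at nonadjacent vertices commute. A *height function* is a real function $h$ on the vertices such that

$$0<|h(p)-h(p')|<1\quad\text{for every edge } pp'.$$

Let $g_h$ be the product of all the $g_p$, each used once, in an order in which the lower end of each edge acts before the higher end. Sorting by height gives such an order, and all such orders give the same product.

**Lemma 1.** *If $h$ and $h'$ are height functions and $h-h'$ is integer-valued, then $g_h$ and $g_{h'}$ are conjugate.*

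*Proof.* After adding an integer constant, we may assume $h\ge0$. Let $p$ be a highest vertex. If $h(p)\ge1$, lower $h(p)$ by $1$. Before this change, every neighbor of $p$ has height strictly between $h(p)-1$ and $h(p)$. So the result is again a height function, and $p$ now lies below all its neighbors. The product therefore changes from $g_pP$ to its conjugate $Pg_p$, where $P$ is the product of the other factors.

After finitely many such steps, $h$ has been replaced by its fractional part. The same holds for $h'$, which has the same fractional part. ∎

**Corollary 2.** *The map $\mathrm{TPro}_\pi$ is conjugate to*

$$T=(\tau_n\tau_{n-1}\cdots\tau_{d+1})(\tau_1\tau_2\cdots\tau_d).$$

*Proof.* Let $\Gamma$ have vertex set $\mathbb Z/n\mathbb Z$ and edges $\{i,i+1\}$. Toggles at nonadjacent vertices involve disjoint positions, so they commute. Put $h(0)=0$ and

$$h(i+1)-h(i)=\begin{cases} d/n-1&\text{if $i$ is a cyclic descent of $\pi^{-1}$},\\ d/n&\text{otherwise.}\end{cases}$$

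The $n$ increments sum to zero, so $h$ is well defined. It is a height function whose product is $\mathrm{TPro}_\pi$, and $h(i)\equiv id/n \pmod 1$. By Lemma 1, the conjugacy class of $\mathrm{TPro}_\pi$ depends only on $d$. Finally, $T$ is a permutoric promotion whose $d$ cyclic descents are $1,\dots,d-1$ and $n$. ∎

## 3. Two commuting factors

Let $c(w_1\cdots w_n)=w_nw_1\cdots w_{n-1}$, so that $c\tau_ic^{-1}=\tau_{i+1}$. Define

$$X=c\,\tau_{n-1}\tau_{n-2}\cdots\tau_d,\qquad Y=c^{-1}\tau_1\tau_2\cdots\tau_d .$$

Then $XY=T$. Also

$$YX=\tau_n(\tau_1\cdots\tau_{d-1})(\tau_{n-1}\cdots\tau_{d+1})\tau_d .$$

The two bracketed products, which may be empty, involve disjoint positions and so commute. Hence

$$T=XY=YX.\tag{1}$$

Now split $w$ into two lists $a=(a_1,\dots,a_d)$ and $b=(b_1,\dots,b_e)$ by writing

$$w=a_d\cdots a_2a_1\;b_1b_2\cdots b_e .$$

Define the following maps on $S_n$:

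- $\alpha$ replaces $a$ by $(a_2,\dots,a_d,a_1)$ and leaves $b$ alone.
- $\beta$ replaces $b$ by $(b_2,\dots,b_e,b_1)$ and leaves $a$ alone.
- $r_{ij}$ exchanges the values of $a_i$ and $b_j$ if they **do** differ by $1$, and otherwise does nothing.

**Lemma 3.** *We have*

$$X=\alpha\,r_{1e}\cdots r_{12}r_{11},\qquad Y=\beta\,r_{d1}\cdots r_{21}r_{11}.\tag{2}$$

*Moreover $X^d=Y^e=C$, where*

$$C=(r_{de}\cdots r_{d1})\cdots(r_{2e}\cdots r_{21})(r_{1e}\cdots r_{11}).$$

*Proof.* Think of $a_1,\dots,a_d,b_1,\dots,b_e$ as named boxes holding the entries. Suppose box $a_i$ is immediately to the left of box $b_j$. The toggle at these two positions has the same effect as applying $r_{ij}$ to the contents and then swapping the two boxes, contents included. Indeed, if the entries differ by $1$ then the two swaps cancel, and otherwise only the second occurs.

Thus $\tau_{n-1}\cdots\tau_d$ carries box $a_1$ past $b_1,\dots,b_e$, applying $r_{11},\dots,r_{1e}$ in turn. Then $c$ moves this box to the front, leaving the boxes in the order $a_1a_d\cdots a_2\,b_1\cdots b_e$. This rearrangement is $\alpha$, which proves the formula for $X$.

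Likewise, $\tau_1\cdots\tau_d$ carries box $b_1$ past $a_1,\dots,a_d$, applying $r_{11},\dots,r_{d1}$ in turn, and $c^{-1}$ moves it to the end. This proves the formula for $Y$.

We have $r_{ij}\alpha=\alpha r_{i+1,j}$ for $i<d$, and $\alpha^d=1$. Moving every $\alpha$ to the left in $X^d$ therefore gives $X^d=C$. So $X^d$ applies the $d\times e$ array of maps $r_{ij}$ row by row. In the same way, $Y^e$ applies this array column by column. The two orders disagree only on pairs $r_{ij},r_{i'j'}$ with $i<i'$ and $j>j'$. Such maps involve disjoint positions and commute, so $X^d=Y^e$. ∎

## 4. The common power is conjugate to rotation

Let $W$ be the set of words with $d$ letters $A$ and $e$ letters $B$. Let $\rho(z_1\cdots z_n)=z_2\cdots z_nz_1$ be rotation on $W$. In a word of $W$, write $A_x$ for the $x$-th $A$ and $B_y$ for the $y$-th $B$, counted from the left.

Encode $w\in S_n$ by the following triple $(u,v,z)\in S_d\times S_e\times W$:

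- $u$ is the relative order of $a$, so $a_i$ is the $u_i$-th smallest entry of $a$.
- $v$ is the relative order of $b$.
- $z$ has its $A$'s in positions $a_1,\dots,a_d$.

This is a bijection, since $a_i$ is the position of $A_{u_i}$ in $z$ and $b_j$ is the position of $B_{v_j}$.

For $1\le x\le d$ and $1\le y\le e$, let $t_{x,y}$ be the involution of $W$ that swaps $A_x$ and $B_y$ if they are adjacent, and otherwise does nothing. (If words are drawn as lattice paths, it toggles one cell of the rectangle.) The entries $a_i$ and $b_j$ differ by $1$ exactly when $A_{u_i}$ and $B_{v_j}$ are adjacent. Swapping two such letters changes neither the order of the $A$'s nor the order of the $B$'s. Hence

$$r_{ij}(u,v,z)=(u,\,v,\,t_{u_i,v_j}z).\tag{3}$$

It follows that $C(u,v,z)=(u,v,C_{u,v}z)$, where $C_{u,v}$ is a product of all the $t_{x,y}$, each used once.

**Lemma 4.** *For all $u$ and $v$, the permutation $C_{u,v}$ of $W$ is conjugate to $\rho$.*

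*Proof.* We apply Lemma 1 to the $d\times e$ grid graph, with $t_{x,y}$ attached to the vertex $(x,y)$.

*Commutation.* At each vertex $(x,y)$, record one bit saying which of $A_x,B_y$ comes first. These bits determine the word. The map $t_{x,y}$ can change only the bit at $(x,y)$. It does so exactly when $A_x$ and $B_y$ are adjacent, that is, when

$$A_{x-1}<B_y<A_{x+1}\quad\text{and}\quad B_{y-1}<A_x<B_{y+1}.$$

Here $<$ means "comes before", and comparisons with nonexistent letters are omitted. This condition involves only the bits at the neighbors of $(x,y)$. So the maps at nonadjacent vertices commute.

*A height function for $\rho$.* If $A_x$ and $B_y$ are adjacent, they occupy positions $x+y-1$ and $x+y$. Fix $\ell$ with $1\le \ell<n$, and consider the maps $t_{x,y}$ with $x+y=\ell+1$. If $z_\ell=z_{\ell+1}$, they all fix $z$. Otherwise exactly one of them swaps these two letters, and the others fix both $z$ and the swapped word. In either case their product swaps positions $\ell$ and $\ell+1$. Doing this for $\ell=1,\dots,n-1$ in turn moves the first letter to the end. So $\rho$ is the product for the height function $(x+y)/2$.

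*A height function for $C_{u,v}$.* By (3) and the definition of $C$, the factor $t_{x,y}$ acts before $t_{x+1,y}$ exactly when $x$ precedes $x+1$ in $u$. It acts before $t_{x,y+1}$ exactly when $y$ precedes $y+1$ in $v$. Put $f_u(1)=\tfrac12$ and

$$f_u(x+1)-f_u(x)=\begin{cases}\tfrac12&\text{if $x$ precedes $x+1$ in $u$},\\ -\tfrac12&\text{otherwise,}\end{cases}$$

and define $f_v$ in the same way. Then $C_{u,v}$ is the product for the height function $f_u(x)+f_v(y)$.

Since $f_u(x)+f_v(y)\equiv(x+y)/2\pmod 1$, Lemma 1 applies. ∎

## 5. Proof of Theorem A

For $s\ge1$, define

$$N(s)=\begin{cases} d!\,e!\dbinom{n/s}{d/s}&\text{if $s\mid d$ and $s\mid e$},\\[2mm] 0&\text{otherwise.}\end{cases}$$

This is $d!\,e!$ times the number of words in $W$ made of $s$ identical blocks. The word $A^dB^e$ is not of this form when $s>1$. So $N(s)=n!$ if and only if $s=1$.

If $\exp(2\pi\mathrm i m/n)$ has order $s$, the words fixed by $\rho^m$ are those made of $s$ identical blocks. Lemma 4 therefore gives

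$$|\mathrm{Fix}(C^m)|=N(s)\qquad\text{when $\exp(2\pi\mathrm i m/n)$ has order $s$.}\tag{4}$$

By Corollary 2, it suffices to prove Theorem A for $T$. Fix an integer $k$, put $\zeta=\exp(2\pi\mathrm i k/(de))$, and let $s$ be the order of $\zeta$. We show that

$$|\mathrm{Fix}(T^k)|=N(s)=F(\zeta).$$

**Counting fixed points.** Considering $\zeta^e$ and $\zeta^d$ shows that $s\mid e$ if and only if $d\mid k$, and that $s\mid d$ if and only if $e\mid k$.

By (2) and (3), $X$ rotates the list $u$ by one step and fixes $v$, while $Y$ rotates $v$ by one step and fixes $u$. So $T^k$ rotates both lists by $k$ steps. Each list has distinct entries. Hence, unless both $d$ and $e$ divide $k$, we have $|\mathrm{Fix}(T^k)|=0=N(s)$.

If both divide $k$, then (1) and Lemma 3 give

$$T^k=X^kY^k=C^m,\qquad m=\frac kd+\frac ke=\frac{kn}{de}.$$

Since $\exp(2\pi\mathrm i m/n)=\zeta$, equation (4) gives $|\mathrm{Fix}(T^k)|=N(s)$ in this case too.

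In particular, $T^k$ is the identity exactly when $s=1$, that is, when $de\mid k$. So $T$ has order $de$.

**Evaluating the polynomial.** If $s\nmid d$, then $\zeta^d$ is an $e$-th root of unity other than $1$. So $[e]_{\zeta^d}=0$ and $F(\zeta)=0=N(s)$.

Now let $s\mid d$. Then $[e]_{\zeta^d}=e$, so

$$F(\zeta)=n\,(d-1)!\,e!\,\lim_{q\to\zeta}\ \prod_{j=1}^{d-1}\frac{1-q^{e+j}}{1-q^{j}} .$$

If $s\nmid e$, then $d/s$ of the numerators have a simple zero at $\zeta$, but only $d/s-1$ of the denominators do. So again $F(\zeta)=0=N(s)$.

If $s\mid e$, then the $j$-th factor tends to $(e+j)/j$ when $s\mid j$, and to $1$ otherwise. The product thus tends to

$$\binom{n/s-1}{d/s-1}=\frac dn\binom{n/s}{d/s},$$

and $F(\zeta)=N(s)$. This proves Theorem A. ∎

**Example.** Let $n=4$ and $d=e=2$. The permutation $2134$ is encoded by $(12,12,AABB)$. We have

$$2134\xrightarrow{X}1234\xrightarrow{X}4123,\qquad 2134\xrightarrow{Y}3142\xrightarrow{Y}4123,$$

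and $4123$ is encoded by $(12,12,ABBA)$. The map $T$ has no fixed points, and $T^2=C^2$ has $N(2)=8$. So $T$ has four orbits of size $2$ and four orbits of size $4$.

## 6. A by-product: all broken promotions

For a proper subset $J\subset\mathbb Z/n\mathbb Z$, the *broken promotion* $\mathrm{Bro}_J$ of [5] is the product of the $\tau_i$ with $i\in J$, where $\tau_i$ acts before $\tau_{i+1}$ whenever both occur. Our $c$ is the cyclic shift called $\mathrm{cyc}$ in [5].

**Theorem B.** *Let $d,e\ge1$ with $d+e=n$, and let $J\subset\mathbb Z/n\mathbb Z$ be any subset of size $e$. Then $c\,\mathrm{Bro}_J$ has order $dn$, and*

$$\Big(S_n,\ c\,\mathrm{Bro}_J,\ \tfrac1n[n]_{q^d}F(q)\Big)$$

*exhibits the cyclic sieving phenomenon.*

*Proof.* Suppose $i\in J$ and $i-1\notin J$. Let $J'$ be obtained from $J$ by replacing $i$ with $i-1$, and let $P=\mathrm{Bro}_{J\setminus\{i\}}$. Then

$$c\,\mathrm{Bro}_J=cP\tau_i\qquad\text{and}\qquad c\,\mathrm{Bro}_{J'}=c\,\tau_{i-1}P=\tau_i\,cP$$

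are conjugate. Such replacements take every $e$-element set to $\{0,\dots,e-1\}$. So all the maps $c\,\mathrm{Bro}_J$ with $|J|=e$ are conjugate, and it suffices to treat $X=c\,\mathrm{Bro}_{\{d,\dots,n-1\}}$.

Let $\zeta=\exp(2\pi\mathrm i k/(dn))$ have order $s$. If $d\nmid k$, then $X^k$ moves $u$ and so has no fixed points. In this case $s\nmid n$, so $N(s)=0$ as well. If $d\mid k$, then $X^k=C^{k/d}$ has $N(s)$ fixed points by (4). Thus $|\mathrm{Fix}(X^k)|=N(s)$ for all $k$, and $X$ has order $dn$.

If $s\nmid d$, then $[n]_{\zeta^d}=0=N(s)$. If $s\mid d$, then $\frac1n[n]_{\zeta^d}=1$, and $F(\zeta)=N(s)$ by Section 5. In both cases the polynomial takes the value $N(s)$ at $\zeta$. ∎

Theorem 1.5 of [5] is Theorem B for one particular $J$ for each $d\le n/2$. Theorem 1.4 of [5] is the case where $J$ is an interval, with the names $d$ and $e$ exchanged. The polynomials agree because

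$$F(q)=n\,(d-1)!\,(e-1)!\,\frac{[de]_q\,[n-1]_q!}{[d]_q!\,[e]_q!}$$

is symmetric in $d$ and $e$.
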